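\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newcommand{\Cap}{}
\renewcommand{\Cap}{\mathcal{C}_M}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ct}{\mathsf{H}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Capacity Thresholds and Saturation of the Massive MIMO Uplink with Random Sparse Angular Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the sum capacity of the multicell massive MIMO uplink scales when each of $N$ users reaches each $M$-antenna base station through a random $r$-dimensional subspace. The coherence block $T$ is fixed and $\log^4M\le r=o(M)$. For this model, Nam, Caire, Debbah, and Poor proposed an interference-free scaling law that extends to a number of users linear in $M$. We prove matching achievability and converse bounds, and they reveal two thresholds. For uniformly distributed subspaces, the network attains $N$ times the single-user noncoherent capacity, to first order, up to $N=TM/r$. This rate exceeds the proposed one by $\frac1{2T}\log r$ per user. Beyond that point the rate per user remains unbounded if and only if $N=o(M/\sqrt r)$, and we obtain the exact leading term throughout this range. For larger $N$ the sum capacity is of order $(M/\sqrt r)\sqrt{\log(e+N\sqrt r/M)}$, so linear growth in $M$ is impossible. The same laws hold for random Fourier subspaces outside a window of polylogarithmic width. The converse allows arbitrary signaling and full cooperation, whereas the schemes use no cooperation.
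\end{abstract}

\section{Introduction}

A large antenna array is useful to the extent that the base station (BS) can tell its users apart. In massive multiple-input multiple-output (MIMO) systems \cite{Mar10}, it must do so afresh in every coherence block, and the block length $T$ does not grow with the number $M$ of antennas. With isotropic fading, at most $T/2$ streams contribute to the multiplexing gain \cite{ZT02}. Spatial correlation relaxes this limit. Users may share a pilot if their covariance matrices have linearly independent ranges \cite{Yin13,Adh13}. For a fixed number of users, asymptotic linear independence of the matrices themselves already gives unbounded rates \cite{BHS18}.

Nam, Caire, Debbah, and Poor \cite{NCDP} let the total number $N$ of users grow with $M$ and gave each link a random angular support of dimension $r=o(M)$. Let $\rho$ be the signal-to-noise ratio (SNR) per occupied dimension. Their main result \cite[Thm.~2]{NCDP} asserts that, for $N=o(M)$, the uplink sum capacity of a homogeneous network is
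\begin{equation}\label{eq:old}
\Big(1-\frac1T\Big)N\log(\rho r)+o(1).
\end{equation}
Their Theorem~4 extends this to $N$ proportional to $M$ when $r=O(\sqrt M)$ and $\rho=O(1)$.

Other work on noncoherent capacity mostly keeps the input dimension fixed. High-SNR results cover large i.i.d.\ channels \cite{YDR13}, users with different covariance subspaces \cite{ZNYN}, and point-to-point channels with few paths \cite{Xio26}. Large-array results cover energy modulation \cite{CMG16} and general channels with a fixed-dimensional input \cite{YC25}. Blind demixing \cite{JKS} and covariance-based activity detection \cite{HJC} allow many users, but give recovery guarantees for different observation models. We are not aware of a converse for the model of \cite{NCDP} that accounts for the interference among a growing number of users.

This work supplies such a converse and schemes that meet it. Let $D=M/\sqrt r$ and
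\begin{equation}\label{eq:Phi}
\Phi_M=\Big(1-\frac1T\Big)\min\Big\{N,\frac{TM}r\Big\}\log\rho
+\Big(1-\frac1{2T}\Big)N\log\min\Big\{r,\frac{M^2}{N^2r}\Big\}.
\end{equation}
For uniformly distributed supports, we show that the sum capacity satisfies, in probability,
\begin{equation}\label{eq:new}
\Cap=\begin{cases}
(1+o(1))\,\Phi_M & \text{if } N/D\to0,\\[1mm]
\Theta\big(D\sqrt{\log(e+N/D)}\big) & \text{if } \liminf N/D>0.
\end{cases}
\end{equation}
The law \eqref{eq:new} goes beyond earlier work in four respects.
\begin{enumerate}
\item \emph{Rate per user}: At light load the capacity exceeds \eqref{eq:old} by $\frac1{2T}\log r$ per user. The extra information is carried by the norm of the transmitted block, an effect known for inputs of fixed dimension \cite{CMG16,YC25}.
\item \emph{Number of interference-free users}: The single-user rate persists up to $N=TM/r$. This is $T$ times the largest number of users whose supports can be linearly independent. The constant $T$ is exact whenever $\log\rho$ is not negligible compared with $\log r$.
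\item \emph{Range of unlimited capacity}: The rate per user diverges exactly when $N=o(M/\sqrt r)$.
\item \emph{Saturation}: The sum capacity is $o(M)$ for every polynomial number of users and every polynomial SNR. Hence Theorems~2 and~4 of \cite{NCDP} do not hold in their stated generality.
\end{enumerate}

A rough calculation explains the two thresholds. A block has $MT$ dimensions, of which each user fills $r$. Once $Nr$ exceeds $MT$, no dimension is left in which noise is the only disturbance, and further users gain nothing from a high SNR. Each user can still be observed through $r$ samples of the received covariance, against interference that is $Nr/M$ times stronger. The relative accuracy of this observation is $(Nr/M)/\sqrt r=N/D$, so it stops being useful near $N=D$.

Sec.~\ref{sec:pre} introduces the model and the signaling. Sec.~\ref{sec:main} states and interprets the results. Sec.~\ref{sec:conv} develops the converse, Sec.~\ref{sec:proofs} completes the proofs, and Sec.~\ref{sec:con} concludes. The random matrix estimates are in the appendices.

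\emph{Notation:} Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_t$ for the standard basis of $\CC^T$. The positive constants $c,C$ may change from line to line. They depend only on the fixed parameters of Assumption~\ref{as} and on $\epsilon$, and $M$ is always sufficiently large. ``Whp'' means with probability tending to one over the supports. We write $\xi_M=O_P(a_M)$ if $\xi_M/a_M$ is bounded in probability, and $\xi_M=\Theta_P(a_M)$ if $a_M/\xi_M$ is bounded in probability as well.

\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

There are $L$ cells, each with one $M$-antenna BS and $K$ single-antenna users, so $N=KL$. In a coherence block, user $k$ sends $x_k\in\CC^T$. Stacking the $T$ slots, BS $\ell$ receives
\begin{equation}
y_\ell=\sum_{k=1}^N x_k\otimes h_{\ell k}+z_\ell\in\CC^{MT}.
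\end{equation}
The vectors $h_{\ell k}\sim\mathcal{CN}(0,R_{\ell k})$ and $z_\ell\sim\mathcal{CN}(0,I)$ are independent and are redrawn in every block. The covariances are known, the realizations are not, and there is no feedback. Given $X=[x_1,\dots,x_N]$, the outputs are independent centered Gaussian vectors with covariances
\begin{equation}\label{eq:Sigma}
\Sigma_\ell(X)=I+\sum_k x_kx_k^\ct\otimes R_{\ell k}.
\end{equation}
Codewords span many blocks and have average power at most $\rho$ per slot. Each BS must recover the messages of its own users from its own output. The sum capacity $\Cap$ is the supremum of the achievable sum rates per slot. It is a function of the covariances.

\subsection{Stochastic Spatial Correlation Models}

Let $R_{\ell k}=U_{\ell k}\Lambda_{\ell k}U_{\ell k}^\ct$, where $\Lambda_{\ell k}$ is a deterministic diagonal $r\times r$ matrix, and let $P_{\ell k}=U_{\ell k}U_{\ell k}^\ct$. The matrices $U_{\ell k}$ are independent and follow one of the two models of \cite{NCDP}.
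\begin{itemize}
\item \emph{Unitary model:} $U_{\ell k}$ consists of $r$ columns of a Haar unitary matrix.
\item \emph{Fourier model:} $U_{\ell k}$ consists of $r$ columns of the unitary DFT matrix, drawn uniformly without replacement.
\end{itemize}

\begin{assum}\label{as}\normalfont
The parameters $L\ge1$, $T\ge2$, $\beta\ge1$, and $\gamma>0$ are fixed as $M\to\infty$, and
\[
\beta^{-1}I\preceq\Lambda_{\ell k}\preceq I,\qquad \log^4M\le r=o(M),\qquad 1\le\rho\le M^\gamma,\qquad N\le M^\gamma .
\]
\end{assum}

Assumption~\ref{as} is in force throughout. The channel gain has been absorbed into $\rho$. Thus the strong correlation regime of \cite{NCDP} corresponds to $\rho=\Theta(M/r)$, and the very strong regime to $\rho=\Theta(1)$ with $r=O(\sqrt M)$. We use the abbreviations
\begin{equation}\label{eq:abbr}
d=\frac{Nr}M,\qquad \theta=\frac DN=\frac{\sqrt r}d,\qquad
\Gamma=(T-1)\log\rho+\Big(T-\frac12\Big)\log r .
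\end{equation}

\subsection{Grid Inputs and Equivocation}

Fix $\eta\in(0,1/2]$. A \emph{grid input} with reference slot $t$, power $p\le\rho$, and steps $(\delta_a,\delta_u)$ is
\begin{equation}\label{eq:grid}
x=\sqrt{pa}\,(e_t+u),\qquad u\perp e_t .
\end{equation}
Here $a$ is uniform on $(\frac12+\delta_a\mathbb Z)\cap[\frac12,1)$, and the $2T-2$ real coordinates of $u$ are uniform on $\delta_u\mathbb Z\cap[0,\eta)$, all independently. We take $t=1$ and $\eta=1/2$ unless stated otherwise. The entries of $x$ have modulus at most $\sqrt p$, and
\begin{equation}\label{eq:Hgrid}
H(x)\ge\log\frac1{2\delta_a}+(2T-2)\log\frac\eta{\delta_u}.
\end{equation}
Column $t$ of $xx^\ct/p$ is $a(e_t+u)$. Hence any two points of the form \eqref{eq:grid} satisfy
\begin{equation}\label{eq:lip}
|a-a'|+\|u-u'\|\le Cp^{-1}\|xx^\ct-x'x'^\ct\|_F .
\end{equation}
The next lemma reduces achievability to estimation at a single BS.

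\begin{lem}\label{lem:equiv}\normalfont
For independent finite-valued inputs with $\|x_k\|^2\le T\rho$,
\begin{equation}\label{eq:equiv}
T\Cap\ge H(X)-\sum_{\ell}H(X\mid y_\ell).
\end{equation}
For random vectors $w,\hat w\in\mathbb R^n$ and $\delta>0$, with the floor taken coordinatewise,
\begin{equation}\label{eq:mse}
H(\lfloor w/\delta\rfloor\mid\hat w)\le4n+2\delta^{-2}\,\E\|w-\hat w\|^2 .
\end{equation}
\end{lem}

\begin{IEEEproof}
Let every BS decode all users successively in the order $1,\dots,N$. User $k$ can then send
\[
\min_\ell I(x_k;y_\ell\mid x_1,\dots,x_{k-1})\ge H(x_k)-\sum_\ell H(x_k\mid y_\ell,x_1,\dots,x_{k-1})
\]
nats per block. Summing over $k$ gives \eqref{eq:equiv}. For \eqref{eq:mse}, bound the entropy by the cross entropy with the law on $\mathbb Z^n$ proportional to $\exp(-\|j-\hat w/\delta\|^2)$. Its normalizing constant is at most $(1+\sqrt\pi)^n\le e^{2n}$.
\end{IEEEproof}

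\subsection{Centered Spatial Despreading}

Fix a BS, drop its index, and let $y^{(i)}\in\CC^M$ be its output in slot $i$. Spatial despreading in \cite{NCDP} applies the projector $P_k$. We subtract its mean and estimate the entries of $x_kx_k^\ct$ by
\begin{equation}\label{eq:Qhat}
\hat Q_k(i,j)=\frac{(y^{(j)})^\ct W_ky^{(i)}}{\tr(W_kR_k)},\qquad W_k=P_k-\frac rMI .
\end{equation}
This statistic is related to bilinear equalizers \cite{NWJU} and to covariance-based detectors \cite{HJC}.

\begin{lem}\label{lem:despread}\normalfont
Let the inputs be independent of each other and of the supports, with entries of modulus at most one and $\Pr(x_k\ne0)=q$. Suppose $qd\ge1$. In both models, for $0<\tau\le1$,
\[
\Pr\big(|\hat Q_k(i,j)-x_{ki}\bar x_{kj}|\ge\tau\big)\le8\exp\Big(-\frac{cr\tau^2}{(qd)^2}\Big)+Me^{-qd/3},
\]
where the probability includes the randomness of the supports.
\end{lem}

\begin{IEEEproof}
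See Appendix~\ref{app:despread}.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

All upper bounds in this section remain valid if the users encode jointly under a sum power constraint and the BSs decode jointly.

\subsection{Capacity Scaling below Saturation}

We first determine the capacity up to a bounded number of nats per user on either side of $N=M/r$.

\begin{thm}\label{thm:two}\normalfont
Fix $\epsilon\in(0,1)$. The following statements hold in both models.
\begin{enumerate}
\item[(a)] If $N\le(1-\epsilon)M/r$, then
\[
\Cap=N\Big[\Big(1-\frac1T\Big)\log(\rho r)+\frac1{2T}\log r\Big]+O_P(N).
\]
\item[(b)] If $(M/r)\log^2M\le N\le M/\sqrt r$, then
\[
\Cap=\Big(2-\frac1T\Big)N\log\frac M{N\sqrt r}+O_P(N).
\]
\end{enumerate}
\end{thm}

\begin{IEEEproof}
See Sec.~\ref{sec:pf1}.
\end{IEEEproof}

In the unitary model the transition between these two regimes can be resolved completely. This is our main result.

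\begin{thm}\label{thm:main}\normalfont
In the unitary model, if $N=o(M/\sqrt r)$, then $\Cap/\Phi_M\to1$ in probability, where $\Phi_M$ is given by \eqref{eq:Phi}.
\end{thm}

\begin{IEEEproof}
See Sec.~\ref{sec:pf2}.
\end{IEEEproof}

\subsection{The Saturated Regime}

\begin{thm}\label{thm:sat}\normalfont
Fix $\epsilon>0$. In both models, if $N\ge\epsilon M/\sqrt r$, then
\[
\Cap=\Theta_P\bigg(\frac M{\sqrt r}\sqrt{\log\Big(e+\frac{N\sqrt r}M\Big)}\bigg).
\]
\end{thm}

\begin{IEEEproof}
See Sec.~\ref{sec:pf3}.
\end{IEEEproof}

\subsection{Interpretation of Main Results}

Consider the strong correlation regime with $r=\Theta(M^\alpha)$ and $N=\Theta(M^\nu)$, where $0<\alpha<1$ and $0\le\nu<1$. In both models, Theorems~\ref{thm:two} and~\ref{thm:sat} give the limit in probability
\[
\frac{\Cap}{N\log M}\longrightarrow
\begin{cases}
1-\frac1T+\frac\alpha{2T}, & \nu<1-\alpha,\\[1mm]
\big(2-\frac1T\big)\big(1-\frac\alpha2-\nu\big), & 1-\alpha<\nu<1-\frac\alpha2,\\[1mm]
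0, & \nu\ge1-\frac\alpha2 .
\end{cases}
\]
Formula \eqref{eq:old} gives $1-1/T$ in all three cases.

At light load, \eqref{eq:old} is achievable up to $O(1)$ per user with a single shared pilot: fix $a$ in the scheme of Sec.~\ref{sec:pf1}. It is not an upper bound on noncoherent communication, because \eqref{eq:Sigma} hides only the phase of $x_k$, whereas a pilot uses up a whole complex coordinate.

At heavy load, \eqref{eq:old} is not achievable with or without pilots. Take $r=\lfloor\sqrt M\rfloor$ and equal eigenvalues. The choice $\rho=M/r$, $K=\lfloor M^{0.9}\rfloor$ satisfies the hypotheses of \cite[Thm.~2]{NCDP}, and the choice $\rho=1$, $K=M$ satisfies those of \cite[Thm.~4]{NCDP}. These theorems give orders $M^{0.9}\log M$ and $M\log M$. By Theorem~\ref{thm:sat}, the capacity has order $M^{3/4}\sqrt{\log M}$ in both cases. The discrepancy can be traced to the noncoherent contamination terms that are discarded in \cite{NCDP}. There are about $N^2$ of them, each of relative size $r/M^2$, so their total is of order $(N/D)^2$.

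\section{A Covering Bound for Noncoherent Multiple Access}\label{sec:conv}

Let $\bar I$ be the supremum of $I(X;y_1,\dots,y_L)$ over all finitely supported laws of $X$ with $\E\|X\|_F^2\le NT\rho$. The columns of $X$ may be dependent, and the law may depend on the supports. Fano's inequality and the concavity of mutual information give $T\Cap\le\bar I$.

\begin{thm}\label{thm:conv}\normalfont
Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] For every realization of the supports, $\bar I\le N\Gamma+CN$.
\item[(ii)] If $M/r\le N\le D$, then whp $\bar I\le(2T-1)N\log\theta+CN+\mathcal E$, where
\[
\mathcal E=\begin{cases}
(1+3\epsilon)(T-1)\frac{TM}r\log\rho+C\log M & \text{(unitary model)},\\[1mm]
C\frac Mr\log^2M & \text{(Fourier model)}.
\end{cases}
\]
\item[(iii)] In both models, whp $\bar I\le CD\sqrt{\log(e+N/D)}$.
\end{enumerate}
\end{thm}

The proof bounds mutual information by covering the family of output laws, as in \cite{YB99}. The difficulty is that the inputs may have very different powers and may cluster near subspaces of $\CC^T$. We separate a small set of dominant users by the reweighting idea of Cohen \emph{et al.} \cite{CLM}. The other users lie below an interference floor, and we describe them by random rounding in the manner of Maurey \cite{Pis81}. The next lemma establishes the floor for all inputs at once. Set
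\[
s=(1+3\epsilon)\frac Mr\quad\text{(unitary model)},\qquad
s=\Big\lceil C_1\frac Mr\log M\Big\rceil\quad\text{(Fourier model)},
\]
where $C_1$ is a sufficiently large constant.

\begin{lem}\label{lem:floor}\normalfont
Whp the following holds for every $\ell$ and all $v_1,\dots,v_N\in\CC^T$ with $\|v_k\|^2\le1/s$ and $E:=I-\sum_kv_kv_k^\ct\succeq0$. In the unitary model,
\begin{equation}\label{eq:floor}
E\otimes I+\frac Mr\sum_kv_kv_k^\ct\otimes P_{\ell k}\succeq cI .
\end{equation}
In the Fourier model, \eqref{eq:floor} holds after deleting at most $Cs$ of the $M$ DFT coordinates. The deleted set may depend on $\ell$ and on the $v_k$.
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:floor}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
Write $y=(y_1,\dots,y_L)$. Let $J$ be a discrete, possibly randomized, description of $X$, and let $X'$ be an input determined by $J$. Put $\Sigma_\ell=\Sigma_\ell(X)$ and $\Sigma'_\ell=\Sigma_\ell(X')$. We have $I(X;y)\le H(J)+I(X;y\mid J)$, and the last term is at most the expected divergence of the output law under $X$ from that under $X'$. If $\mu_i$ are the eigenvalues of $\Sigma_\ell'^{-1}\Sigma_\ell$, the divergence at BS $\ell$ is $\sum_i(\mu_i-1-\log\mu_i)\le\sum_i(\mu_i-1)^2/\mu_i$. Therefore
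\begin{equation}\label{eq:cover}
I(X;y)\le H(J)+\sum_\ell\E\big\|\Sigma_\ell^{-1/2}(\Sigma_\ell-\Sigma'_\ell)\Sigma_\ell'^{-1/2}\big\|_F^2 .
\end{equation}

\emph{Step 1: Dominant users.} Given $X$, let $w\in(0,1]^N$ minimize
\[
\log\det\bar Q-\frac1s\sum_k\log w_k,\qquad\text{where }\ \bar Q=I+\frac rM\sum_kw_kx_kx_k^\ct .
\]
A minimizer exists because the objective diverges when some $w_k\to0$. Put $v_k=(w_kr/M)^{1/2}\bar Q^{-1/2}x_k$. The derivative of the objective in $\log w_k$ is $\|v_k\|^2-1/s$. Hence $\|v_k\|^2\le1/s$, with equality on $\Hc=\{k:w_k<1\}$. Since $\sum_kv_kv_k^\ct=I-\bar Q^{-1}$, we get $|\Hc|\le Ts$.

Round $\bar Q$ to a Hermitian matrix $\tilde Q$ in a fixed lattice, with $\|\tilde Q-\bar Q\|\le1/2$. As $\bar Q\succeq I$, we have $\frac12\bar Q\preceq\tilde Q\preceq\frac32\bar Q$. Conjugating \eqref{eq:floor} by $\bar Q^{1/2}\otimes I$ and using $w_k\le1$ gives the first of the bounds
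\begin{equation}\label{eq:floor2}
\Sigma_\ell(X)\succeq c\,\tilde Q\otimes I,\qquad
\sum_{k\notin\Hc}x_k^\ct\tilde Q^{-1}x_k\le\frac{2TM}r .
\end{equation}
The second follows from $\sum_k\|v_k\|^2\le T$. The entropy of $\Hc$ is at most $C\min\{N,s\log M\}$. That of $\tilde Q$ is at most $C\log M$, because $\E\|\tilde Q\|\le2+NT\rho$.

In the Fourier model we also include the deleted coordinate sets in $J$, at a cost of $Cs\log M$. Given $X$, distinct DFT coordinates are independent. The deleted ones therefore add at most $Cs\,\E\log(1+\E[\|X\|_F^2\mid J])\le Cs\log M$ to $I(X;y\mid J)$, by the Gaussian maximum entropy bound. We apply \eqref{eq:cover} to the remaining coordinates, where \eqref{eq:floor2} holds. This amounts to deleting rows of $U_{\ell k}$ in the DFT basis, which does not increase any of the norms of $U_{\ell k}$ or $R_{\ell k}$ used below.

\emph{Step 2: Description of the dominant users.} Divide $\CC^T$ into the shells $e^m\le1+\|x\|<e^{m+1}$, $m\ge0$. In shell $m$, quantize $\|x\|$ to accuracy $e^m/\sqrt r$, and quantize $x/\|x\|$, modulo phase, to accuracy $e^{-m}/\sqrt r$. This gives at most $Cr^{T-1/2}e^{2(T-1)m}$ cells. Encode $m$ with the law proportional to $e^{-|m-m_0|}$, where $m_0=\frac12\log\rho$. Since $T\ge2$, the cell of $x$ has description length at most
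\[
\Gamma+2T(m-m_0)_++C\le\Gamma+2T\log(1+\|x\|/\sqrt\rho)+C .
\]
Let $J_0$ consist of the data of Step~1 and the cells of $x_k$ for $k\in\Hc$. The expected sum of the logarithms over $\Hc$ is at most $CN$ by the power constraint. It is also at most $Ts\,\E\log(1+\|X\|_F)\le Cs\log M$. So the cells cost at most $\Gamma\,\E|\Hc|+C\min\{N,s\log M\}$.

Let $x$ and $x'$ lie in the same cell, and put $\lambda=(1+\|x'\|)/(1+\|x\|)$. After a phase rotation of $x'$ we have $x'=\lambda x+f$ with $|\lambda-1|\le r^{-1/2}$ and $\|f\|\le4r^{-1/2}$. Moreover,
\[
xx^\ct-x'x'^\ct=(\lambda^{-1}-\lambda)xx'^\ct-\lambda^{-1}xf^\ct-fx'^\ct .
\]
Suppose now that $X'$ has the same $J_0$ as $X$. Let $\Psi=[x_k\otimes U_{\ell k}\Lambda_{\ell k}^{1/2}]_{k\in\Hc}$, and define $\Psi'$ and $\Upsilon$ in the same way from $x'_k$ and $f_k$. The users in $\Hc$ contribute
\[
\Psi D_1\Psi'^\ct-\Psi D_2\Upsilon^\ct-\Upsilon\Psi'^\ct
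\]
to $\Sigma_\ell-\Sigma'_\ell$, where $D_1=\diag((\lambda_k^{-1}-\lambda_k)I_r)$ and $D_2=\diag(\lambda_k^{-1}I_r)$. By \eqref{eq:Sigma}, the matrices $\Sigma_\ell^{-1/2}\Psi$, $\Sigma_\ell'^{-1/2}\Psi'$, $\Sigma_\ell^{-1/2}$, and $\Sigma_\ell'^{-1/2}$ have spectral norm at most one. After the normalization in \eqref{eq:cover}, this contribution thus has squared Frobenius norm at most $C(\|D_1\|_F^2+\|\Upsilon\|_F^2)\le C|\Hc|$.

Taking $\Hc=\{1,\dots,N\}$ and omitting Step~1 already proves (i).

\emph{Step 3: Description of the other users.} Fix $\xi,\tau>0$, put $\delta=\xi/\sqrt r$, and identify the Hermitian $T\times T$ matrices isometrically with $\mathbb R^{T^2}$. For $k\notin\Hc$ let $A_k=\tilde Q^{-1/2}x_kx_k^\ct\tilde Q^{-1/2}$. Round each coordinate of $A_k/\delta$ to an adjacent integer, independently and without bias, to obtain $n_k\in\mathbb Z^{T^2}$. Given $X$,
\[
\E\|n_k\|_1\le T\tr A_k/\delta,\qquad
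\E\|A_k-\delta n_k\|_F^2\le\min\{T^2\delta^2,\;T\delta\tr A_k\}.
\]
By \eqref{eq:floor2},
\begin{equation}\label{eq:round}
\E\sum_{k\notin\Hc}\|n_k\|_1\le\frac{CD}\xi,\qquad
r\,\E\sum_{k\notin\Hc}\|A_k-\delta n_k\|_F^2\le C\min\{N\xi^2,D\xi\}.
\end{equation}

Each $n_k$ belongs to the set $\mathcal N$ of integer points within distance $T$ of the cone $\{vv^\ct:v\in\CC^T\}$. The part of this cone with trace at most $i$ is covered by $C(1+i)^{2T-1}$ unit balls, as one sees by quantizing the trace and the line $\CC v$. So $\mathcal N$ has at most $C(1+i)^{2T-1}$ points with $\|n\|_1\le i$. Consequently $Z(\tau)=\sum_{n\in\mathcal N}e^{-\tau\|n\|_1}$ satisfies
\begin{equation}\label{eq:Z}
Z(\tau)\le C\tau^{-(2T-1)}\quad(\tau\le1),\qquad Z(\tau)\le1+Ce^{-\tau}\quad(\tau\ge1).
\end{equation}
Let $J=(J_0,(n_k)_{k\notin\Hc})$. Encoding each $n_k$ with the law $e^{-\tau\|n\|_1}/Z(\tau)$ gives
\[
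H(J\mid J_0)\le C\tau D/\xi+(N-\E|\Hc|)\log Z(\tau).
\]

Among the inputs in the support of $X$ that have the given $J_0$, let $X'$ minimize
\[
\sum_\ell\Big\|\sum_{k\notin\Hc}(A'_k-\delta n_k)\otimes R_{\ell k}\Big\|_F^2 .
\]
The input $X$ is a candidate, and both $X$ and $X'$ satisfy \eqref{eq:floor2} with the same $\tilde Q$. By the triangle inequality, the users outside $\Hc$ contribute at most
\[
C\sum_\ell\E\Big\|\sum_{k\notin\Hc}(A_k-\delta n_k)\otimes R_{\ell k}\Big\|_F^2\le C\min\{N\xi^2,D\xi\}
\]
to \eqref{eq:cover}. Here the cross terms vanish because the rounding errors are independent and centered given $X$, and we used $\|R_{\ell k}\|_F^2\le r$ and \eqref{eq:round}.

\emph{Step 4: Choice of parameters.} With $h=\E|\Hc|\le Ts$, the preceding steps give
\begin{equation}\label{eq:master}
I(X;y)\le h\Gamma+(N-h)\log Z(\tau)
+C\Big[\frac{\tau D}\xi+\min\{N\xi^2,D\xi\}+\min\{N,s\log M\}+\log M\Big],
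\end{equation}
with an additional term $Cs\log M$ in the Fourier model.

For (ii), take $\xi=1$ and $\tau=1/\theta$. By \eqref{eq:abbr}, $\Gamma=(T-1)\log\rho+(2T-1)(\log\theta+\log d)$. The first two terms of \eqref{eq:master} are therefore at most
\[
(2T-1)N\log\theta+CN+Ts\big[(T-1)\log\rho+(2T-1)\log d\big].
\]
In the unitary model $s\log d\le sd\le4N$. In the Fourier model the last term is at most $Cs\log M$. This proves (ii).

For (iii), take $\tau=\log(e+N/D)$ and $\xi=\sqrt\tau$. Then $N\log Z(\tau)\le CD$ by \eqref{eq:Z}. Also $h\Gamma+s\log M\le C(M/r)\log^2M\le CD$, because $r\ge\log^4M$. The remaining terms are at most $CD\sqrt\tau$.
\end{IEEEproof}

\section{Proofs of Main Results}\label{sec:proofs}

In view of \eqref{eq:equiv}, each achievability proof bounds the equivocation at one BS, whose index we omit. Different users always have independent inputs.

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:pf1}

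The upper bounds are parts (i) and (ii) of Theorem~\ref{thm:conv}, since $\mathcal E\le CN$ in case (b).

\emph{Achievability in (a).} Use grid inputs with power $\rho$ and steps $(r^{-1/2},(\rho r)^{-1/2})$. By \eqref{eq:Hgrid}, $H(X)\ge N\Gamma-CN$.

Fix $k$, and let $\Pi$ project onto the orthogonal complement of the supports of all other users. Then $\tr\Pi\ge\epsilon M$ and $\Pi$ is independent of $U_k$. By Lemma~\ref{lem:conc}(a), whp $\mu:=\tr(\Pi R_k)\ge\epsilon r/(2\beta)$ for all $k$. Project each slot onto the range of $\Pi U_k$, which has dimension $r'\le r$. This gives $\tilde y_t=x_{kt}g+\tilde z_t$ with $g\sim\mathcal{CN}(0,\Pi R_k\Pi)$ and white noise $\tilde z_t$.

Given $x_k$, the statistic $S=\|\tilde y_1\|^2-r'$ has mean $\rho a\mu$ and variance at most $4\rho^2r$. Thus $S/(\rho\mu)$ estimates $a$ with mean squared error at most $C/r$, and $\Pr(S<\rho\mu/4)\le C/r$. For $t\ge2$,
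\[
\tilde y_1^\ct\tilde y_t-u_tS=\tilde y_1^\ct\tilde z_t-u_t(\tilde y_1^\ct\tilde z_1-r')
\]
has second moment at most $C\rho r$. Conditioned on $S\ge\rho\mu/4$, the ratio $\tilde y_1^\ct\tilde y_t/S$ therefore estimates $u_t$ with mean squared error at most $C/(\rho r)$. On this observable event we apply \eqref{eq:mse}. On its complement we bound the equivocation by the logarithm of the alphabet size. Hence $H(x_k\mid y)\le C+C(\log M)/r\le C$, and \eqref{eq:equiv} proves (a).

\emph{Achievability in (b).} Use grid inputs with power one and both steps equal to $1/\theta$, so that $H(X)\ge(2T-1)N\log\theta-CN$. Let $\hat x_k$ be the grid point for which $\hat x_k\hat x_k^\ct$ is closest to $\hat Q_k$. By \eqref{eq:lip}, the error in $(a,u)$ is at most $C\min\{1,\|\hat Q_k-x_kx_k^\ct\|_F\}$. Integrating Lemma~\ref{lem:despread} with $q=1$ bounds its second moment by
\[
Cd^2/r+CMe^{-d/3}\le C/\theta^2,
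\]
since $d\ge\log^2M$. By \eqref{eq:mse}, the mean of $H(X\mid y)$ over the supports is at most $CN$. Markov's inequality and \eqref{eq:equiv} complete the proof.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf2}

Here $\theta\to\infty$ and $r\to\infty$, so $N=o(\Phi_M)$. Theorem~\ref{thm:two}(a) covers $d\le1/2$. Passing to subsequences, we may assume $d\ge1/2$. Then
\begin{equation}\label{eq:Phi2}
T\Phi_M=(T-1)\min\{N,TM/r\}\log\rho+(2T-1)N\log\theta+O(N).
\end{equation}
The upper bound follows from Theorem~\ref{thm:conv}(i) when $d\le T$. When $d>T$ it follows from Theorem~\ref{thm:conv}(ii) with $\epsilon$ arbitrarily small. The term $\log M$ there is negligible: $N\log(D/N)$ increases on $N\le D/e$, so it is at least $(M/r)\log\sqrt r$, which grows faster than $\log M$ because $r=o(M)$.

\emph{Step 1: The scheme.} Fix $\epsilon\in(0,1/2)$ and let $n=\lfloor\min\{N/T,(1-\epsilon)M/r\}\rfloor$. Then $n\to\infty$ and $N\le Cdn$. Choose disjoint groups $\mathcal G_1,\dots,\mathcal G_T$ of $n$ users each. We call these users \emph{strong} and all others \emph{weak}. All users send grid inputs with a small constant $\eta$, which is fixed in Step~2.
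\begin{itemize}
\item A user in $\mathcal G_t$ has reference slot $t$, power $\rho$, and steps $(1/\theta,\,1/(\theta\sqrt\rho))$.
\item A weak user has reference slot $1$, power $1/(2d)$, and steps $(1/\theta,1/\theta)$.
\end{itemize}
The staggered reference slots resemble time-shifted pilots \cite{FAM}. By \eqref{eq:Hgrid} and \eqref{eq:Phi2},
\begin{equation}\label{eq:HX}
H(X)\ge(T-1)Tn\log\rho+(2T-1)N\log\theta-CN\ge(1-\epsilon-o(1))\,T\Phi_M .
\end{equation}
It remains to show that whp $H(X\mid y)=o(\Phi_M)$.

\emph{Step 2: Geometry.} Let $V_t=[U_k]_{k\in\mathcal G_t}$, and let $\Pi_t$ project onto the orthogonal complement of its range.

\begin{lem}\label{lem:geom}\normalfont
Whp the following statements hold for all $t,t'$.
\begin{enumerate}
\item[(a)] The singular values of $V_t$ lie in $[c,C]$.
\item[(b)] $U_k^\ct\Pi_tU_k\succeq cI$ for every $k\notin\mathcal G_t$.
\item[(c)] Every $A=\sum_{k\text{ weak}}\alpha_kR_k$ with $\alpha_k\in\CC$ satisfies $\|\Pi_tA\Pi_{t'}\|_F\ge c\|A\|_F$ and $\|A\|_F\ge c\sqrt r\,\|\alpha\|$.
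\end{enumerate}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:geom}.
\end{IEEEproof}

Fix supports that satisfy Lemma~\ref{lem:geom} and Lemma~\ref{lem:beta}(b). Let $a$ and $u$ collect the real parameters of the strong users, and let $t(k)$ be the reference slot of user $k$. Then
\[
\Sigma(X)=I+\rho B(u)\,\Xi\,B(u)^\ct+F,
\]
where
\[
B(u)=\big[(e_{t(k)}+u_k)\otimes U_k\big]_{k\text{ strong}},\qquad
\Xi=\diag(a_k\Lambda_k),\qquad F=\sum_{k\text{ weak}}x_kx_k^\ct\otimes R_k .
\]
Lemma~\ref{lem:beta}(b) gives $\|F\|\le C(1+d)/d\le C$. Further, $B(0)=\diag(V_1,\dots,V_T)$ and
\[
\|B(u)-B(u')\|\le C\|u-u'\|_\infty,\qquad \|B(u)-B(u')\|_F=\sqrt r\,\|u-u'\| .
\]
For small $\eta$, the singular values of every $B(u)$ thus lie in $[c,C]$. Hence the projector $\Pi(u)$ onto the orthogonal complement of the range of $B(u)$ satisfies $\|\Pi(u)-\Pi(u')\|\le C\|u-u'\|_\infty$. We claim that any two inputs $X,X'$ of the scheme satisfy
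\begin{align}
\|\Pi(u)(B(u')-B(u))\|_F&\ge c\sqrt r\,\|u'-u\|,\label{eq:g1}\\
\|\Pi(u)(F'-F)\Pi(u')\|_F&\ge c\|F'-F\|_F .\label{eq:g2}
\end{align}
With $\Pi(0)=\diag(\Pi_1,\dots,\Pi_T)$ in place of the projectors, these follow block by block from Lemma~\ref{lem:geom}(b) and (c). Restoring the projectors reduces the constants by at most $C\eta$. We fix $\eta$ so small that they remain positive.

\emph{Step 3: One estimation stage.} Let $1\le\sigma\le\sqrt\rho$. Suppose that the BS knows a point $u^0$ with coordinates in $[0,\eta)$ and $\|u-u^0\|_\infty\le\sigma/\sqrt\rho$. Define
\[
G=\sigma^{-1}\Pi(u^0)+\rho^{-1/2}\big(I-\Pi(u^0)\big).
\]
Then $\|G\|\le1/\sigma$ and $\|G^{-1}\|\le\sqrt\rho$. For every input consistent with this knowledge,
\begin{equation}\label{eq:white}
\|GB(u)\|\le C/\sqrt\rho,\qquad \|G\Sigma(X)G\|\le C,\qquad \|\Pi(u)G^{-1}\|\le C\sigma .
\end{equation}
The matrices $G\Sigma(X)G$ lie in an affine space of real dimension at most $NT^2$. Project $Gyy^\ct G$ orthogonally onto this space. By Lemma~\ref{lem:conc}(b), each orthonormal coordinate of the projection is unbiased with variance at most $C$. Let $X'$ be the consistent input for which $G\Sigma(X')G$ is nearest to the projection. With $\Delta=\Sigma(X')-\Sigma(X)$ and $\zeta=\|G\Delta G\|_F$, the triangle inequality gives
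\begin{equation}\label{eq:ls}
\E\zeta^2\le CN .
\end{equation}

We now extract the parameter errors from $\zeta$. Primes refer to $X'$, and we omit the arguments $u,u'$. Since $\Pi B=0$ and $B'^\ct\Pi'=0$, we have $\Pi\Delta\Pi'=\Pi(F'-F)\Pi'$. By \eqref{eq:g2} and \eqref{eq:white},
\begin{equation}\label{eq:eF}
\|F'-F\|_F\le C\sigma^2\zeta .
\end{equation}
Next, $\Pi\Delta=\rho\,\Pi(B'-B)\Xi'B'^\ct+\Pi(F'-F)$ has Frobenius norm at most $C\sigma\sqrt\rho\,\zeta$. The singular values of $B'\Xi'$ are bounded below. So \eqref{eq:g1}, \eqref{eq:eF}, and $\sigma\le\sqrt\rho$ give
\begin{equation}\label{eq:eu}
\|u'-u\|\le C\sigma\zeta/\sqrt{\rho r}.
\end{equation}
Finally,
\[
\rho\|B(\Xi'-\Xi)B^\ct\|_F\le\|\Delta\|_F+C\rho\|B'-B\|_F+\|F'-F\|_F\le C\rho\zeta,
\]
and therefore
\begin{equation}\label{eq:ea}
\|a'-a\|\le C\zeta/\sqrt r .
\end{equation}

\emph{Step 4: Successive refinement.} Let $J_i=\lfloor u\sqrt\rho/\theta^i\rfloor$ for $i\ge0$. This vector is zero for $i=i_*:=\lceil\log\rho/(2\log\theta)\rceil$. Given $J_i$, Step~3 applies with $u^0=\theta^iJ_i/\sqrt\rho$ and $\sigma=\min\{\theta^i,\sqrt\rho\}$. For $i\ge1$, the bounds \eqref{eq:mse}, \eqref{eq:ls}, and \eqref{eq:eu} yield
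\[
H(J_{i-1}\mid J_i,y)\le Cn+CN\theta^2/r=Cn+CN/d^2\le Cn .
\]
Given $J_0$, apply Step~3 with $\sigma=1$. By \eqref{eq:eu} and \eqref{eq:ea}, the total squared error of the strong users, measured in grid steps, is at most $C\zeta^2\theta^2/r\le C\zeta^2$. For the weak users, \eqref{eq:lip}, Lemma~\ref{lem:geom}(c), and \eqref{eq:eF} give
\[
\theta^2\sum_{k\text{ weak}}\big(|a'_k-a_k|^2+\|u'_k-u_k\|^2\big)
\le Cr\sum_{k\text{ weak}}\|x'_kx_k'^\ct-x_kx_k^\ct\|_F^2\le C\|F'-F\|_F^2\le C\zeta^2 .
\]
Thus $H(X\mid J_0,y)\le CN$ by \eqref{eq:mse}. The chain rule now gives
\[
H(X\mid y)\le CN+Cni_*\le CN+Cn\frac{\log\rho}{\log\theta}=o(\Phi_M).
\]
Together with \eqref{eq:equiv} and \eqref{eq:HX}, this proves the theorem, as $\epsilon$ was arbitrary.

\subsection{Proof of Theorem \ref{thm:sat}}\label{sec:pf3}

The upper bound is Theorem~\ref{thm:conv}(iii). For the lower bound, let $\tau=\log(e+N/D)$ and let $\kappa>0$ be a small constant. Each user sends $e_1$ with probability $q=\kappa D/(N\sqrt\tau)$ and is silent otherwise. For $\kappa\le\epsilon/(e+\epsilon)$ we have $e^\tau\le1/q\le e^{2\tau}/\kappa$ and $q\le\kappa/\epsilon$. With $h_2$ the binary entropy function,
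\[
H(X)=Nh_2(q)\ge Nq\tau=\kappa D\sqrt\tau .
\]
Moreover $qd=\kappa\sqrt{r/\tau}\ge c\kappa\log^{3/2}M$. Detect user $k$ by comparing $\hat Q_k(1,1)$ with $1/2$. By Lemma~\ref{lem:despread}, the error probability, averaged over the supports, is at most $8e^{-c\tau/\kappa^2}+Me^{-qd/3}$. For small $\kappa$ the first term is at most $\frac12\kappa^2e^{-4\tau}\le q^2/2$. The second term is smaller than every power of $1/M$. So the error probability is at most $q^2$.

By Fano's inequality, the mean of $H(x_k\mid y)$ over the supports is at most $h_2(q^2)\le3q\,h_2(q)$. By Markov's inequality, $\sum_\ell H(X\mid y_\ell)\le H(X)/2$ with probability at least $1-6L\kappa/\epsilon$. On this event, \eqref{eq:equiv} gives $\Cap\ge\kappa D\sqrt\tau/(2T)$. Since $\kappa$ can be arbitrarily small, the theorem follows.

\section{Conclusion}\label{sec:con}

Random sparse angular supports allow a fixed coherence block to serve a growing number of users, but only up to two explicit thresholds. In the unitary model the results have the following consequences.
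\begin{itemize}
\item Transmit power benefits at most $TM/r$ users to first order. Staggered reference slots reach this number.
\item Any $o(M/\sqrt r)$ users obtain an unbounded average rate. Beyond that point, sparse on--off signaling is order optimal.
\item Cooperation among the users or among the BSs does not change these scaling laws.
\end{itemize}
Our hypotheses of a common rank $r\ge\log^4M$ and a bounded eigenvalue ratio are more restrictive than those stated in \cite{NCDP}, and we have not treated the downlink. The Fourier model in the window $M/r\lesssim N\le(M/r)\log^2M$, the constant in Theorem~\ref{thm:sat}, and the case of growing $T$ also remain open.

\appendices

\section{Useful Lemmas}

\begin{lem}\label{lem:conc}\normalfont
\begin{enumerate}
\item[(a)] In both models, every fixed matrix $A$ with $\|A\|\le1$ satisfies
$\Pr(|\tr(P_kA)-\frac rM\tr A|\ge\tau r)\le4e^{-r\tau^2/4}$ for all $\tau>0$.
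\item[(b)] If $y\sim\mathcal{CN}(0,\Sigma)$, then $y^\ct Ay$ has mean $\tr(A\Sigma)$ and variance at most $\|\Sigma\|^2\|A\|_F^2$, and
\[
\Pr\big(|y^\ct Ay-\tr(A\Sigma)|\ge z\|\Sigma\|\big)\le4\exp\big(-c\min\{z^2/\|A\|_F^2,\;z/\|A\|\}\big).
\]
\item[(c)] If $S$ is a sum of independent positive semidefinite $M\times M$ matrices of norm at most one and $\|\E S\|\le\mu$, then $\Pr(\|S\|\ge2\mu)\le Me^{-\mu/3}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
In both models, $U_k$ can be generated by sampling $r$ columns without replacement from a unitary matrix $[f_1,\dots,f_M]$. Condition on this matrix and apply Hoeffding's inequality for sampling without replacement \cite{Hoe63} to the real and imaginary parts of $f_i^\ct Af_i$. This gives (a). Part (b) is the Gaussian Hanson--Wright inequality \cite{Ver18}, and (c) is the matrix Chernoff bound \cite{Tro12}.
\end{IEEEproof}

We use two standard facts on nets \cite{Ver18}. A subset of the ball of radius $R$ in $\CC^m$ contains a $\delta$-net with at most $(1+2R/\delta)^{2m}$ points. The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on a $1/4$-net of the unit sphere.

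\begin{lem}\label{lem:beta}\normalfont
\begin{enumerate}
\item[(a)] Let $P$ be a projector of rank $m$ on $\CC^M$ and $v$ an independent unit vector, at least one of them uniformly distributed. Then $\Pr(\|Pv\|^2\le\delta m/M)\le(e\delta)^m$ for $0<\delta<1$.
\item[(b)] In the unitary model, whp $\|\sum_{k\in S}P_k\|\le24(1+|S|r/M)$ for all sets $S$ of users.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $g_j$ be the sum of the first $j$ terms of an i.i.d.\ standard exponential sequence. Then $\|Pv\|^2$ has the law of $g_m/g_M$, and this ratio is independent of $g_M$. Hence $Mg_m/g_M=\E[g_m\mid g_m/g_M]$, and Jensen's inequality gives
\[
\E e^{\lambda M\|Pv\|^2}\le(1-\lambda)^{-m}\qquad(\lambda<1).
\]
The choice $\lambda=1-1/\delta$ proves (a). For (b), take $\lambda=1/2$ and a $1/4$-net. A fixed set of size $j$ violates the bound with probability at most $9^{2M}2^{jr}e^{-6(M+jr)}\le e^{-M-5jr}$. There are at most $N^j\le e^{jr}$ such sets.
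\end{IEEEproof}

\section{Proof of Lemma \ref{lem:despread}}\label{app:despread}

By Lemma~\ref{lem:conc}(c), the sum of $P_m$ over the users $m\ne k$ with $x_m\ne0$ has norm at most $2qd$, except with probability $Me^{-qd/3}$. Condition on $X$ and $(U_m)_{m\ne k}$, and assume that this bound holds. Then $\|\Sigma(X)\|\le Cqd$, and $A=\sum_{m\ne k}x_{mi}\bar x_{mj}R_m$ has norm at most $2qd$.

We have $\tr W_k=0$, $\|W_k\|\le1$, $\|W_k\|_F^2\le r$, and $\tr(W_kR_k)=(1-r/M)\tr\Lambda_k\ge r/(2\beta)$. Given $U_k$, the numerator of \eqref{eq:Qhat} has mean
\[
x_{ki}\bar x_{kj}\tr(W_kR_k)+\tr(W_kA).
\]
An error of at least $\tau$ requires that $|\tr(W_kA)|\ge\tau r/(4\beta)$, or that the numerator deviate from its mean by $\tau r/(4\beta)$. By Lemma~\ref{lem:conc}(a) and (b), respectively, each event has probability at most $4\exp(-cr\tau^2/(qd)^2)$. In the second case we used $\tau\le1\le qd$.

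\section{Proof of Lemma \ref{lem:floor}}\label{app:floor}

Since $L$ is fixed, it suffices to treat one BS.

\subsection{Unitary Model}

We work on the event of Lemma~\ref{lem:beta}(b). For $\delta\in(0,1)$, call user $k$ \emph{bad} for a subspace $\mathcal W\subset\CC^M$ if $\|U_k^\ct w\|^2\le\delta r/M$ for some unit vector $w\in\mathcal W$. We first show that, for a small constant $\delta$, whp
\begin{equation}\label{eq:design}
\text{every $\mathcal W$ of dimension $j\le T$ has at most $(1+2\epsilon)jM/r$ bad users.}
\end{equation}
This is a metric analogue of the subspace design property in coding theory \cite{GK16}.

Suppose that $\mathcal W$ violates \eqref{eq:design}. Let $W_0\in\CC^{M\times j}$ be an orthonormal basis of it, and let $S$ be a set of $\lceil(1+2\epsilon)jM/r\rceil$ bad users. The $M\times j$ matrices with orthonormal columns have a fixed $\sqrt\delta$-net, in Frobenius norm, of size at most $(9T/\delta)^{Mj}$. Let $W_1$ be a point of this net nearest to $W_0$. By Lemma~\ref{lem:beta}(b),
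\[
\sum_{k\in S}\|U_k^\ct(W_0-W_1)\|_F^2\le C\delta .
\]
At most $\epsilon M/r$ of these terms exceed $C\delta r/(\epsilon M)$. Fix a $\sqrt{\delta/M}$-net of the unit sphere of $\CC^j$, of size at most $(9M/\delta)^T$. It follows that at least $m=\lceil(1+\epsilon)jM/r\rceil$ users have a point $\omega_k$ of this net with
\[
\|U_k^\ct W_1\omega_k\|^2\le C_2\delta r/M,
\]
where $C_2$ does not depend on $\delta$. Assume $3C_2\delta<1$. By Lemma~\ref{lem:beta}(a), independence, and a union bound, such a configuration exists with probability at most
\[
(9T/\delta)^{Mj}\big[N(9M/\delta)^T(eC_2\delta)^r\big]^m\le\big[9T(3C_2)^{1+\epsilon}\delta^\epsilon\big]^{Mj}.
\]
Here we used $N(9M/\delta)^T\le(3/e)^r$, which holds because $r/\log M\to\infty$. For small $\delta$ the right side tends to zero, which proves \eqref{eq:design}.

Now take any admissible $v_k$. The hypotheses are invariant under complex conjugation of the $v_k$. After this conjugation, the quadratic form of the matrix in \eqref{eq:floor} at the vectorization of $W\in\CC^{M\times T}$ is
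\[
\varphi(W)=\tr(WEW^\ct)+\frac Mr\sum_k\|U_k^\ct Wv_k\|^2 .
\]
The numbers $s\|v_k\|^2$ lie in $[0,1]$ and sum to at most $Ts$. They thus form a convex combination of indicators of sets of size at most $\lceil Ts\rceil$. Lemma~\ref{lem:beta}(b) gives $\frac Mr\big\|\sum_k\|v_k\|^2P_k\big\|\le C$, and hence $\varphi(W)\le C\|W\|_F^2$.

Suppose that $W$ has rank $j\ge1$ and smallest nonzero singular value $\sigma_j$. Let $\Omega$ project onto $(\ker W)^\perp$, so that $W^\ct W\succeq\sigma_j^2\Omega$ and $\tr(\Omega E)+\sum_k\|\Omega v_k\|^2=j$. Discarding the users that are bad for the range of $W$, we obtain from \eqref{eq:design}
\[
\varphi(W)\ge\delta\sigma_j^2\Big(j-\frac{(1+2\epsilon)jM}{rs}\Big)\ge\frac{\delta\epsilon}{1+3\epsilon}\,\sigma_j^2 .
\]
Finally, let $W$ be arbitrary, with singular values $\sigma_1\ge\dots\ge\sigma_T$, and put $\sigma_{T+1}=0$. Apply the lower bound to the best rank-$j$ approximation of $W$ and the upper bound to the remainder. Since $\sqrt\varphi$ is a seminorm,
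\[
c\,\sigma_j\le\sqrt{\varphi(W)}+C\sigma_{j+1},\qquad j=T,\dots,1 .
\]
Downward induction gives $\sigma_1\le C\sqrt{\varphi(W)}$, which is \eqref{eq:floor}.

\subsection{Fourier Model}

Let $\mathcal A_k\subset\{1,\dots,M\}$ index the DFT columns of user $k$. Fix a set $S$ of at most $s$ users and a set $\mathcal B$ of $s$ coordinates. The quantity $\sum_{k\in S}|\mathcal A_k\cap\mathcal B|$ is a sum of independent hypergeometric variables with total mean $|S|sr/M\le s^2r/M$. By the Chernoff bound, which remains valid without replacement \cite{Hoe63}, it deviates from its mean by more than $s^2r/(4M)$ with probability at most $2\exp(-s^2r/(48M))$. There are at most $(N+1)^sM^s$ pairs $(S,\mathcal B)$. So for large $C_1$, whp no pair has such a deviation.

Every vector $\alpha\in[0,1/s]^N$ with $\sum_k\alpha_k\le1$ is a convex combination of vectors $\mathbf 1_S/s$ with $|S|\le s$. Consequently, for every such $\alpha$, the function
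\[
f_\alpha(m)=\frac Mr\sum_{k:\,m\in\mathcal A_k}\alpha_k-\sum_k\alpha_k
\]
has average in $[-\frac14,\frac14]$ over every set of $s$ coordinates. Thus $|f_\alpha(m)|>1/4$ for fewer than $2s$ coordinates.

Apply this with $\alpha_k=|\omega^\ct v_k|^2$, for each $\omega$ in a $1/4$-net of the unit sphere of $\CC^T$. Outside a set of at most $2\cdot9^{2T}s$ coordinates $m$, we get
\[
\Big\|\frac Mr\sum_{k:\,m\in\mathcal A_k}v_kv_k^\ct-\sum_kv_kv_k^\ct\Big\|\le\frac12 .
\]
In the DFT basis, the matrix in \eqref{eq:floor} is a direct sum of $T\times T$ blocks. Block $m$ is $I$ plus the matrix just bounded, so each remaining block is at least $I/2$.

\section{Proof of Lemma \ref{lem:geom}}\label{app:geom}

\emph{Part (a).} Write $U_k=Z_k(Z_k^\ct Z_k)^{-1/2}$ with independent standard complex Gaussian $M\times r$ matrices $Z_k$, and let $Z=[Z_k]_{k\in\mathcal G_t}$. The singular values of each $Z_k$ lie between the extreme singular values of $Z$. Hence those of $V_t$ lie between the condition number of $Z$ and its reciprocal. Extend $Z$ to a Gaussian matrix with $\lfloor(1-\epsilon)M\rfloor$ columns. By the Bai--Yin theorem \cite{BS10}, the extreme singular values of the extension, divided by $\sqrt M$, converge to $1\pm\sqrt{1-\epsilon}$. So the condition number of $Z$ is bounded whp.

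\emph{Part (b).} The projector $\Pi_t$ has rank at least $\epsilon M$ and is independent of $U_k$. For a fixed unit vector $\omega\in\CC^r$, Lemma~\ref{lem:beta}(a) with $\delta=e^{-2}$ gives $\|\Pi_tU_k\omega\|\ge\sqrt\epsilon/e$, except with probability $e^{-\epsilon M}$. A $\sqrt\epsilon/(2e)$-net of the unit sphere has at most $C^r$ points. Since $\|\Pi_tU_k\|\le1$ and $r=o(M)$, a union bound over the net and the users proves (b).

\emph{Part (c).} Unitary conjugation acts irreducibly on the traceless matrices. Hence a random traceless Hermitian matrix $Y$ with a conjugation-invariant law and $\|Y\|_F\le1$ satisfies
\begin{equation}\label{eq:schur}
\E|\tr(SY)|^2\le\frac{\|S\|_F^2}{M^2-1}\qquad\text{for every fixed matrix }S .
\end{equation}
Put $Y_0=I/\sqrt M$ and $Y_k=(R_k-\frac{\tr R_k}MI)/\sqrt r$ for weak $k$. All these matrices have Frobenius norm at most one. Consider the Gram matrices of the families $\{Y_k\}$ and $\{\Pi_tY_k\Pi_{t'}\}$, both including $k=0$. Each off-diagonal entry has the form $\tr(SY_k)$ with $k$ weak, $S$ independent of $Y_k$, and $\|S\|_F\le1$. By \eqref{eq:schur}, the off-diagonal parts have expected squared Frobenius norm at most $(N+1)^2/(M^2-1)$, which tends to zero.

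The diagonal entries are at most one, and we check that whp they are at least $c$. It suffices to consider the second family. For weak $k$, part (b) gives $\|\Pi_tR_k\Pi_{t'}\|_F\ge c\sqrt r$, so $\|\Pi_tY_k\Pi_{t'}\|_F\ge c-\sqrt{r/M}$. For $k=0$ the entry is $\tr(\Pi_t\Pi_{t'})/M$. This is at least $\epsilon$ if $t=t'$. If $t\ne t'$, it has mean at least $\epsilon^2$ and, by \eqref{eq:schur}, variance at most $1/(M^2-1)$.

Thus whp both Gram matrices have all eigenvalues in $[c,2]$. Any $A$ as in (c) equals $\alpha_0Y_0+\sqrt r\sum_{k\text{ weak}}\alpha_kY_k$ for some $\alpha_0$. Therefore $\|A\|_F^2$ and $\|\Pi_tA\Pi_{t'}\|_F^2$ are both within constant factors of $|\alpha_0|^2+r\|\alpha\|^2$, which proves (c).

\end{document}
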